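\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\wh{\widehat} \def\wt{\widetilde} \def\ov{\overline}
\def\im{{\rm Im\,}} \def\dom{{\rm dom}\,} \def\ran{{\rm ran}\,}
\def\bC{\mathbb C} \def\bR{\mathbb R} \def\gH{\mathfrak H}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cH{\mathcal H} \def\cI{\mathcal I}
\def\cK{\mathcal K} \def\cL{\mathcal L} \def\cT{\mathcal T}
\def\l{\lambda} \def\s{\sigma} \def\f{\varphi} \def\a{\alpha} \def\om{\omega}
\def\D{\Delta} \def\G{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of uniform convergence]
{A direct proof of uniform convergence of the inverse Fourier transform for systems and equations with degenerating weight}
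\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s_\tau$ be the pseudospectral function of a Hamiltonian system $Jy'-B(t)y=\l\D(t)y$ that corresponds to a Nevanlinna parameter $\tau$. Mogilevskii proved that the inverse Fourier transform of $y$ converges absolutely and locally uniformly when $y$ satisfies a boundary condition determined by the behaviour of $\tau$ at infinity. His proof rests on a description of the compressions of exit space self-adjoint extensions. We give a short proof that uses no extension theory. Green's identity and the Cauchy--Schwarz inequality show that $s\wh y(s)$ is square integrable, and the theorem follows with an estimate of the remainder. The same tools give his theorem on Sturm--Liouville equations with an arbitrary nontrivial weight, including the parametrization of all spectral functions.
\end{abstract}
\maketitle

\section{Introduction}
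This paper concerns the Hamiltonian system
\begin{equation}\label{sys}
Jy'-B(t)y=\l\D(t)y,\quad t\in\cI=[a,b\rangle,\qquad J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
and the differential equations that reduce to it, in particular the scalar equation
\begin{equation}\label{SL}
l[y]=-(p(t)y')'+q(t)y=\l\D(t)y .
\end{equation}
Here $-\infty<a<b\le\infty$, and $b$ may or may not belong to $\cI$. The matrices $B=B^*$ and $\D\ge0$ are integrable on compact subintervals of $\cI$. The weight $\D$ need not be invertible.

Let $\f(t,\l)$ be a matrix solution satisfying a self-adjoint boundary condition at $a$. The Fourier transform and its inverse are
\begin{equation}\label{FT}
\wh y(s)=\int_\cI\f^*(t,s)\D(t)y(t)\,dt,\qquad y(t)=\int_\bR\f(t,s)\,d\s(s)\,\wh y(s).
\end{equation}
A distribution function $\s$ is called spectral if $y\mapsto\wh y$ is an isometry from $L^2_\D(\cI)$ into $L^2(\s)$, and orthogonal if this isometry is onto. For a degenerate weight one also needs pseudospectral functions, for which the transform is a partial isometry (Definition \ref{def:ps}). They are parametrized, $\s=\s_\tau$, by Nevanlinna boundary conditions $\tau(\l)$ at $b$. See Kac and Krein \cite{KK2} for the scalar case and Mogilevskii \cite{Mog15} for systems.

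In general the second integral in \eqref{FT} converges only in $L^2_\D(\cI)$. For equations with an invertible weight and self-adjoint boundary conditions, it converges locally uniformly when $y$ lies in the domain of the associated operator \cite[Theorem XIII.5.16]{DS}. Atkinson \cite[Theorem 8.9.1]{Atk} allowed certain degenerate weights. Fulton \cite{Ful} and Hinton \cite{Hin} allowed boundary conditions linear in $\l$. The general result is due to Mogilevskii \cite[Theorems 4.4 and 4.5]{Mog20}. For spectral functions it reads as follows.

\smallskip
(S) \emph{Let $y,f\in L^2_\D(\cI)$ and $Jy'-By=\D f$. Suppose that $y$ satisfies the boundary condition at $a$, and at $b$ the condition $\eta_\tau$ given by the behaviour of $\tau$ at infinity. Then the inverse transform of $y$ with $\s=\s_\tau$ converges to $y$ absolutely and uniformly on compact subintervals of $\cI$.}
\smallskip

The full statement, for pseudospectral functions of regular or singular systems, is Theorem \ref{th:main} below. For equation \eqref{SL} Mogilevskii obtained the following theorem \cite[Theorem 1.3]{Mog20}. We write $y^{[1]}=py'$, and $R[\bC]$ is the class of scalar Nevanlinna functions.

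\begin{theorem}\label{th:SL}
Let $\cI=[a,b]$, let $p,q,\D$ be real valued with $1/p,q,\D\in L^1(\cI)$, and let $\D\ge0$ be positive on a set of positive measure. Fix $\a\in\bR$, and let $\f,\psi$ be the solutions of \eqref{SL} with
\[
\f(a,\l)=\psi^{[1]}(a,\l)=-\sin\a,\qquad \f^{[1]}(a,\l)=-\psi(a,\l)=\cos\a .
\]

{\rm(i)} The formulas
\begin{gather}
m_\tau(\l)=\frac{\psi(b,\l)\tau(\l)-\psi^{[1]}(b,\l)}{\f(b,\l)\tau(\l)-\f^{[1]}(b,\l)},\label{mSL}\\
\s_\tau(s)=\lim_{\delta\to+0}\lim_{\varepsilon\to+0}\frac1\pi\int_{-\delta}^{s-\delta}\im m_\tau(x+i\varepsilon)\,dx\label{inv}
\end{gather}
define a bijection $\tau\mapsto\s_\tau$ of $R[\bC]\cup\{\infty\}$ onto the set of spectral functions of \eqref{SL}. The function $\s_\tau$ is orthogonal exactly when $\tau$ is a real constant or $\infty$.

{\rm(ii)} Let $\tau\in R[\bC]$, and put $\cB=\lim\tau(i\om)/i\om$ and $N=\lim\om\,\im\tau(i\om)$, where $\om\to+\infty$. Suppose that $y$ and $y^{[1]}$ are absolutely continuous, $l[y]=\D f$ with $f\in L^2_\D(\cI)$, $\cos\a\, y(a)+\sin\a\, y^{[1]}(a)=0$, and
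\[
\begin{array}{ll}
y(b)=0&\text{if }\cB\ne0,\\
y^{[1]}(b)=Dy(b),\ \text{ where } D=\lim\tau(i\om),&\text{if }\cB=0,\ N<\infty,\\
y(b)=y^{[1]}(b)=0&\text{if }\cB=0,\ N=\infty.
\end{array}
\]
Then $y(t)=\int_\bR\f(t,s)\wh y(s)\,d\s_\tau(s)$, and the integral converges absolutely and uniformly on $\cI$.
\end{theorem}

The proof in \cite{Mog20}, the only one known to us for general $\tau$, goes through extension theory, as does the sequel \cite{Mog20b}. One constructs a boundary triplet, passes to a self-adjoint extension in a larger Hilbert space, and shows that its operator part is unitarily equivalent to multiplication by $s$ in $L^2(\s_\tau)$. The decisive step is the theorem of \cite{Mog19}, which develops work of Dijksma and Langer \cite{DL} and identifies $\eta_\tau$ as the boundary condition of the compression of this extension.

We replace all of this by the inequality
\[
|(sG,\wh y)_\s-(G,\wh f)_\s|\le C\|QG\|_\s,\qquad G=\frac{\wh g(s)}{s-\l},
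\]
where $g\in L^2_\D(\cI)$ is arbitrary and $Q$ projects onto the orthogonal complement of the range of the Fourier transform. The left side is a boundary term in Green's identity. The inequality is the Cauchy--Schwarz inequality in the integral representation of $\tau$. Taking $g=y$ shows that $s\wh y\in L^2(\s)$. Letting $\l\to\infty$ then shows that the inverse transform of $s\wh y$ is $f$, and an elementary a priori estimate completes the proof.

The theorems are Mogilevskii's; what is new is this argument (Lemma \ref{lem:bd} and Proposition \ref{pr:key}). Its use of asymptotics along the imaginary axis to bound a moment is modelled on the Hamburger--Nevanlinna theorem \cite[Chapter 3]{Akh}. The remaining ingredients are known, and we prove them in the form needed. The resolvent formula of Proposition \ref{pr:res} is classical, see \cite{Sht,AMM}. Lemma \ref{lem:apr} is a quantitative form of \cite[Proposition 4.2]{Mog20}, with the same idea of proof. The observation on zero sets in Proposition \ref{pr:sc} is \cite[Lemma 5.10]{Mog20}. The converse part of Theorem \ref{th:SL}(i) uses the rank one argument behind Krein's resolvent formula. Beyond textbook facts, the proof for systems quotes only the definition of $\s_\tau$, which is needed to state the theorem.

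\section{Preliminaries}
\subsection{Notations}
Inner products are linear in the first argument, $|\cdot|$ is the Euclidean norm, $\bC_+$ is the upper half-plane, and $\chi_E$ is the indicator of $E$. The letter $s$ always denotes the real variable of integration.

A distribution function is a nondecreasing left continuous matrix function $\s$ on $\bR$ with $\s(0)=0$. Write $d\s=\Psi\,d\nu$, where $\nu$ is a scalar measure and $\Psi\ge0$. The space $L^2(\s)$ has the inner product
\[
(G,H)_\s=\int_\bR(d\s\,G,H)=\int_\bR(\Psi G,H)\,d\nu,
\]
and $\int\f\,d\s\,G$ means $\int\f\Psi G\,d\nu$.

\subsection{Nevanlinna functions}
A Nevanlinna function is a holomorphic matrix function $m$ on $\bC_+$ with $\im m\ge0$. We use two standard facts \cite{KK1,GT}. First,
\begin{equation}\label{rep}
m(\l)=\cA+\l\cB+\int_\bR\Big(\frac1{s-\l}-\frac s{1+s^2}\Big)d\s(s),
\end{equation}
where $\cA=\cA^*$, $\cB=\lim_{\om\to\infty}m(i\om)/i\om\ge0$, and $\int(1+s^2)^{-1}d\s$ is finite. The distribution function $\s$ of $m$ is recovered by the Stieltjes formula \eqref{inv}. Second, a scalar Nevanlinna function with $|F(\l)|\le M/\im\l$ has the form $\int(s-\l)^{-1}d\mu$ with $\mu(\bR)\le M$.

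The next lemma is a form of the Stieltjes--Liv\v sic inversion formula.

\begin{lemma}\label{lem:St}
Let $m$ be as in \eqref{rep}, let $\gamma$ be an entire vector function, and let $e$ be entire and real on $\bR$. If
$(m(\l)\gamma(\l),\gamma(\ov\l))+e(\l)=\int(s-\l)^{-1}d\mu$ on $\bC_+$ with a finite measure $\mu$, then $d\mu=(d\s\,\gamma,\gamma)$.
\end{lemma}
\begin{proof}
Let $E$ be a bounded open interval. The function $m(\l)-\int_E(s-\l)^{-1}d\s$ is holomorphic across $E$ and Hermitian on $E$. The function
\[
\int_E\frac{(d\s(s)\gamma(\l),\gamma(\ov\l))-(d\s(s)\gamma(s),\gamma(s))}{s-\l}
\]
is entire and real on $\bR$. So $\int(s-\l)^{-1}d\mu-\int_E(s-\l)^{-1}(d\s\,\gamma,\gamma)$ is holomorphic across $E$ and real on $E$. By the Stieltjes formula the two measures agree on $E$.
\end{proof}

\subsection{The boundary parameter and its limit at infinity}
An element $\tau$ of the class $\wt R(\bC^k)$ is given by a decomposition $\bC^k=\cH_0\oplus\cK$ and a Nevanlinna function $\tau_0$ acting in $\cH_0$. Its values are the linear relations
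\[
\tau(\l)=\{\{x,\tau_0(\l)x+\kappa\}:x\in\cH_0,\ \kappa\in\cK\}.
\]
With all limits taken as $\om\to+\infty$, put
\begin{gather*}
\cB=\lim\tau_0(i\om)/i\om,\qquad \dom D=\{h\in\cH_0:\lim\om\,\im(\tau_0(i\om)h,h)<\infty\},\\
Dh=\lim\tau_0(i\om)h,\qquad
\eta_\tau=\{\{h,-Dh+\cB h'+\kappa\}:h\in\dom D,\ h'\in\cH_0,\ \kappa\in\cK\}.
\end{gather*}
The existence of $Dh$ is checked in the next proof.

\begin{lemma}\label{lem:bd}
Let $\{h,-h_1\}\in\eta_\tau$. Then $(h_1,h)$ is real, and there is a constant $C$ such that
\[
|(x,h_1)-(x_1,h)|^2\le C^2\,\frac{\im(x_1,x)}{\im\l}\qquad\text{for all }\l\in\bC_+,\ \{x,x_1\}\in\tau(\l).
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the distribution function of $\tau_0$. By \eqref{rep},
\begin{equation}\label{imtau}
\frac{\im(x_1,x)}{\im\l}=\frac{\im(\tau_0(\l)x,x)}{\im\l}=(\cB x,x)+\Big\|\frac x{s-\l}\Big\|_\rho^2 .
\end{equation}
Take $x=h$ and $\l=i\om$, multiply by $\om^2$, and let $\om\to\infty$. Since $h\in\dom D$, we find that $\cB h=0$ and that the constant function $h$ lies in $L^2(\rho)$. Hence, again by \eqref{rep},
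\[
(\tau_0(\l)x,h)-(x,\tau_0(i\om)h)=\Big(\frac x{s-\l}-\frac x{s+i\om},\,h\Big)_\rho,\qquad x\in\cH_0 .
\]
As $\|x/(s+i\om)\|_\rho\to0$, the limit $Dh$ exists. Writing $h_1=Dh-\cB h'-\kappa$, we obtain
\[
(x_1,h)-(x,h_1)=(\cB x,h')+\Big(\frac x{s-\l},\,h\Big)_\rho .
\]
The Cauchy--Schwarz inequality and \eqref{imtau} give the estimate with $C^2=(\cB h',h')+\|h\|^2_\rho$. Finally, $(h_1,h)=(Dh,h)$ is real because $\im(\tau_0(i\om)h,h)=O(1/\om)$.
\end{proof}

\section{Hamiltonian systems and their pseudospectral functions}
\subsection{Hamiltonian systems}
Let $\gH=L^2_\D(\cI)$, with inner product $(f,g)_\D=\int_\cI(\D f,g)\,dt$. We use the same letter for a function and its class in $\gH$. Equalities involving $V^*$ below are equalities of classes.

Let $\cT_{\max}$ be the set of pairs of functions $\{y,f\}$ of finite $\D$-norm such that $y$ is locally absolutely continuous and
\begin{equation}\label{inh}
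Jy'-By=\D f\quad\text{a.e. on }\cI .
\end{equation}
If $y$ and $z$ solve \eqref{inh} with right sides $\D f$ and $\D g$, then differentiating $(Jy,z)$ gives Green's identity
\begin{equation}\label{Gc}
\int_a^c\big((\D f,z)-(\D y,g)\big)dt=(Jy(c),z(c))-(Jy(a),z(a)).
\end{equation}
So $[y,z]_b=\lim_{c\uparrow b}(Jy(c),z(c))$ exists for $y,z\in\dom\cT_{\max}$. The assumptions are those of \cite{Mog20}.

\smallskip
(A1) For $\l=i$ and for $\l=-i$, the solutions of \eqref{sys} of finite $\D$-norm form spaces of the same dimension $d$.

(A2) $U$ is an $n\times2n$ matrix of rank $n$ with $UJU^*=0$. The only solution of $Jy'=By$ with $Uy(a)=0$ and $\D y=0$ a.e. is $y=0$.

(A3) $(\G_0,\G_1):\dom\cT_{\max}\to\bC^{d-n}\oplus\bC^{d-n}$ is linear and surjective, and
$[y,z]_b=(\G_0y,\G_1z)-(\G_1y,\G_0z)$.
\smallskip

Put $\cT_*=\{\{y,f\}\in\cT_{\max}:Uy(a)=0\}$. The form $(J\cdot,\cdot)$ vanishes on $\ker U=\ran JU^*$, so
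\begin{equation}\label{G}
(f,z)_\D-(y,g)_\D=[y,z]_b,\qquad\{y,f\},\{z,g\}\in\cT_* .
\end{equation}
In particular, if $\{u,\l u+g\}\in\cT_*$, then
\begin{equation}\label{En}
\im(u,g)_\D=\im\l\,\|u\|_\D^2+\im(\G_1u,\G_0u).
\end{equation}

\subsection{Pseudospectral and spectral functions}
Let $\f(\cdot,\l)$ and $\psi(\cdot,\l)$ be the $2n\times n$ solutions of \eqref{sys} with
\[
\f(a,\l)=-JU^*,\qquad\psi(a,\l)=U^*(UU^*)^{-1}.
\]
At $t=a$ we have $U\f=0$, $U\psi=I$ and $\psi^*J\psi=0$.

Call $g\in\gH$ \emph{finite} if it vanishes to the right of some $c\in\cI$. Finite functions are dense in $\gH$, and if $b\in\cI$ every function is finite. The Fourier transform of a finite $g$ is the entire function
\[
\wh g(\l)=\int_\cI\f^*(t,\ov\l)\D(t)g(t)\,dt .
\]

Let $\cL'$ be the set of all $k$ for which there is a pair $\{z,k\}\in\cT_*$ with $\D z=0$ a.e. and $[z,\cdot]_b=0$. Let $\cL_0$ be the orthogonal complement of $\cL'$ in $\gH$. For such a pair, \eqref{G} gives $(k,y)_\D=0$ for every $y\in\dom\cT_*$. Thus
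\begin{equation}\label{domL}
\dom\cT_*\subset\cL_0 .
\end{equation}

\begin{definition}\label{def:ps}
An $n\times n$ distribution function $\s$ is \emph{pseudospectral} if the map $g\mapsto\wh g$ extends from finite functions to a partial isometry $V:\gH\to L^2(\s)$ with initial space $\cL_0$. It is \emph{spectral} if this map extends to an isometry $V$. We write $\wh g=Vg$ for all $g\in\gH$.
\end{definition}

We recall how $\s_\tau$ is defined in \cite{Mog15}; see also \cite{AMM}. For each $\tau\in\wt R(\bC^{d-n})$ there is a unique Nevanlinna function $m_\tau$, the $m$-function, such that the solution
\[
v(t,\l)=\f(t,\l)m_\tau(\l)-\psi(t,\l),\qquad\l\in\bC_+,
\]
satisfies
\begin{equation}\label{Weyl}
\|v\xi\|_\D<\infty,\qquad\{\G_0(v\xi),\G_1(v\xi)\}\in\tau(\l)\qquad(\xi\in\bC^n).
\end{equation}
Then $\s_\tau$ is the distribution function of $m_\tau$. Another choice of $\psi$ with $U\psi=I$ and $\psi^*J\psi=0$ at $a$ only adds a Hermitian constant to $m_\tau$.

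This is the function $\s_\tau$ of \cite[Theorem 3.14 and Remark 3.16]{Mog20}. There $\tau$ is also assumed to be admissible, a condition that makes $\s_\tau$ pseudospectral. We shall assume only the latter property.

\subsection{The boundary value problem}
Let $g$ vanish to the right of $c$, and let $\l\in\bC$. Denote by $w=w_g(\cdot,\l)$ the solution of
\[
Jw'-Bw=\D(\l w+g),\qquad w(c)=0 .
\]
It is entire in $\l$ and vanishes for $t\ge c$. So $[w,\cdot]_b=0$, and (A3) gives $\G_0w=\G_1w=0$. Green's identity \eqref{Gc} for $w$ and the columns of $\f(\cdot,\ov\zeta)$ reads $\wh g(\zeta)+(\l-\zeta)\wh w(\zeta)=Uw(a)$ for all $\zeta\in\bC$. Hence
\begin{equation}\label{dq}
Uw(a)=\wh g(\l),\qquad\wh w(s)=\frac{\wh g(s)-\wh g(\l)}{s-\l}.
\end{equation}

\begin{proposition}\label{pr:res}
Let $\tau\in\wt R(\bC^{d-n})$ and $\s=\s_\tau$. Then $g\mapsto\wh g$ extends to a contraction $V:\gH\to L^2(\s)$. For finite $g$ and $\l\in\bC_+$ put
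\[
u=w_g(\cdot,\l)+v(\cdot,\l)\wh g(\l),\qquad G(s)=\frac{\wh g(s)}{s-\l}.
\]
Then $\{u,\l u+g\}\in\cT_*$, $\{\G_0u,\G_1u\}\in\tau(\l)$, and
\begin{equation}\label{res}
u=V^*G,\qquad\frac{\im(\G_1u,\G_0u)}{\im\l}=\|G\|_\s^2-\|V^*G\|_\D^2 .
\end{equation}
\end{proposition}
\begin{proof}
The two inclusions follow from \eqref{dq}, \eqref{Weyl} and $Uv(a)=-I$. Let $z=w-\psi\,\wh g(\l)$ and $e(\l)=(z,g)_\D$. Then
\[
F(\l):=(u,g)_\D=(m_\tau(\l)\wh g(\l),\wh g(\ov\l))+e(\l).
\]
The function $e$ is entire. For real $\l$ the matrix $\psi^*J\psi$ is constant in $t$, hence zero. Since $Uz(a)=0$ and $z(c)=-\psi(c,\l)\wh g(\l)$, identity \eqref{Gc} gives $(g,z)_\D=(z,g)_\D$. So $e$ is real on $\bR$.

By \eqref{En}, $\im F\ge\im\l\,\|u\|^2_\D$. Therefore $F$ is a Nevanlinna function, $\|u\|_\D\le\|g\|_\D/\im\l$, and $|F|\le\|g\|_\D^2/\im\l$. Thus $F=\int(s-\l)^{-1}d\mu$ with $\mu(\bR)\le\|g\|_\D^2$, and $d\mu=(d\s\,\wh g,\wh g)$ by Lemma \ref{lem:St}. This shows that $V$ is a contraction and that $(u,g)_\D=(G,\wh g)_\s$.

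Polarization gives $(u,k)_\D=(G,\wh k)_\s$ for all finite $k$, that is, $u=V^*G$. The last equality is \eqref{En}, because $\im(G,\wh g)_\s=\im\l\,\|G\|_\s^2$.
\end{proof}

\section{Uniform convergence for Hamiltonian systems}
Assumptions (A1)--(A3) are in force. The following proposition takes the place of the theory of compressions.

\begin{proposition}\label{pr:key}
Let $\s=\s_\tau$, and suppose that $V$ is a partial isometry. Let $\{y,f\}\in\cT_*$, let $y$ and $f$ lie in the initial space of $V$, and let $\{\G_0y,-\G_1y\}\in\eta_\tau$. Then
\[
s\wh y\in L^2(\s)\qquad\text{and}\qquad V^*(s\wh y)=f .
\]
\end{proposition}
\begin{proof}
The operator $Q=I-VV^*$ is an orthogonal projection that annihilates every Fourier transform. Let $g,u,G$ be as in Proposition \ref{pr:res}. Since $u=V^*G$ and $y=V^*\wh y$, Green's identity \eqref{G} gives
\[
[u,y]_b=(g+\l u,y)_\D-(u,f)_\D=(sG,\wh y)_\s-(G,\wh f)_\s .
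\]
The right side of the second equality in \eqref{res} is $\|QG\|_\s^2$. So Lemma \ref{lem:bd}, applied to $\{h,h_1\}=\{\G_0y,\G_1y\}$ and $\{x,x_1\}=\{\G_0u,\G_1u\}$, yields
\begin{equation}\label{key}
|(sG,\wh y)_\s-(G,\wh f)_\s|\le C\|QG\|_\s,\qquad G=\frac{\wh g}{s-\l},
\end{equation}
with $C$ independent of $g$ and $\l$. By continuity \eqref{key} holds for all $g\in\gH$. The same lemma gives $[y,y]_b=0$, so the number $(\wh y,\wh f)_\s=(y,f)_\D$ is real. From now on $\l=i\om$ with $\om>0$.

First take $g=y$, and put $Y=sG=\wh y+\l G$. Then $Q(\l G)=QY$, and \eqref{key} multiplied by $\om$ becomes
\[
|\l(Y,\wh y)_\s-(Y,\wh f)_\s+(\wh y,\wh f)_\s|\le C\|QY\|_\s\le C\|Y\|_\s .
\]
Since $\im\frac{\l s}{s-\l}=\frac{\om s^2}{|s-\l|^2}$, the imaginary part of the first term is $\om\|Y\|_\s^2$. Taking imaginary parts, we get $\om\|Y\|_\s^2\le(C+\|f\|_\D)\|Y\|_\s$, that is,
\[
\int_\bR\frac{\om^2s^2}{\om^2+s^2}\,(d\s\,\wh y,\wh y)\le(C+\|f\|_\D)^2 .
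\]
Monotone convergence as $\om\to\infty$ shows that $s\wh y\in L^2(\s)$.

Now let $g$ be arbitrary. We may write \eqref{key} as $|(\l G,s\wh y-\wh f)_\s|\le C\|Q(\l G)\|_\s$. As $\om\to\infty$ we have $-\l G\to\wh g$ in $L^2(\s)$, and $Q\wh g=0$. Hence $(\wh g,s\wh y-\wh f)_\s=0$ for all $g$, which means that $V^*(s\wh y)=V^*\wh f=f$.
\end{proof}

\begin{lemma}\label{lem:apr}
For every $c\in\cI$ there is a constant $K$ such that
\[
\max_{t\in[a,c]}|y(t)|\le K(\|y\|_\D+\|f\|_\D),\qquad\{y,f\}\in\cT_* .
\]
\end{lemma}
\begin{proof}
The subspaces $\{\xi\in\bC^n:\D\f(\cdot,0)\xi=0\text{ a.e. on }[a,c]\}$ decrease as $c$ grows, and by (A2) their intersection is $\{0\}$. So we may enlarge $c$ until this subspace is trivial. On the finite-dimensional space of functions $\f(\cdot,0)\xi$, the $\D$-seminorm over $[a,c]$ is then a norm, and it is equivalent to the maximum norm.

Let $\Phi$ be the solution of $J\Phi'=B\Phi$ with $\Phi(a)=I$. The solution of \eqref{inh} that vanishes at $a$ is $y_0(t)=-\Phi(t)J\int_a^t\Phi^*\D f\,dx$. By the Cauchy--Schwarz inequality, both its maximum and its $\D$-seminorm over $[a,c]$ are at most a constant times $\|f\|_\D$. Since $y-y_0$ has the form $\f(\cdot,0)\xi$, the estimate follows.
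\end{proof}

We can now prove the main theorem. It contains \cite[Theorems 4.4 and 4.5]{Mog20} and adds the estimate \eqref{tail}.

\begin{theorem}\label{th:main}
Let {\rm(A1)--(A3)} hold, let $\tau\in\wt R(\bC^{d-n})$, and suppose that $\s=\s_\tau$ is pseudospectral. Let $\{y,f\}\in\cT_*$, where $f\in\cL_0$ and $\{\G_0y,-\G_1y\}\in\eta_\tau$. Then:

{\rm(i)} For every $t\in\cI$ we have $\int_\bR|\f(t,s)\Psi(s)\wh y(s)|\,d\nu<\infty$ and
\begin{equation}\label{exp}
y(t)=\int_\bR\f(t,s)\,d\s(s)\,\wh y(s).
\end{equation}

{\rm(ii)} We have $s\wh y\in L^2(\s)$. If $c\in\cI$ and $K$ is the constant of Lemma \ref{lem:apr}, then for every Borel set $E\subset\bR$
\begin{equation}\label{tail}
\sup_{t\in[a,c]}\int_E|\f(t,s)\Psi(s)\wh y(s)|\,d\nu\le2nK\big(\|\chi_E\wh y\|_\s+\|\chi_E\,s\wh y\|_\s\big).
\end{equation}
In particular, $\int_{E_j}\f\,d\s\,\wh y\to y$ uniformly on $[a,c]$ whenever the Borel sets $E_j$ increase and the complement of their union is $\s$-null. The same holds for the integrals over $[\a,\beta]$ as $\a\to-\infty$ and $\beta\to+\infty$.

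If $\s_\tau$ is spectral, these statements hold without the condition $f\in\cL_0$.
\end{theorem}
\begin{proof}
Both $y$ and $f$ lie in the initial space of $V$. In the pseudospectral case this follows from \eqref{domL}, and in the spectral case it is trivial. So Proposition \ref{pr:key} gives
\[
s\wh y\in L^2(\s),\qquad y=V^*\wh y,\qquad f=V^*(s\wh y).
\]

Let $H\in L^2(\s)$ vanish outside a bounded set. Then $\Psi H$ is $\nu$-integrable, and we put
\[
z_H(t)=\int_\bR\f(t,s)\,d\s(s)\,H(s).
\]
By Fubini's theorem $(z_H,k)_\D=(H,\wh k)_\s$ for finite $k$. Hence $z_H$ has finite $\D$-norm and $z_H=V^*H$. Integrating the identity $J\f(t,s)=J\f(a,s)+\int_a^t(B+s\D)\f(x,s)\,dx$ against $d\s\,H$ shows that $\{z_H,z_{sH}\}\in\cT_*$. By Lemma \ref{lem:apr},
\[
|z_H(t)|\le K(\|H\|_\s+\|sH\|_\s),\qquad t\in[a,c].
\]

Fix $t$, a bounded set $E$, and one of the $2n$ coordinates of $\f(t,s)\Psi(s)\wh y(s)$. Choose a scalar Borel function $\epsilon(s)$ with $|\epsilon|=1$ whose product with this coordinate is nonnegative. Apply the last estimate to $H=\epsilon\chi_E\wh y$, and sum over the coordinates. This proves \eqref{tail} for bounded $E$, and monotone convergence gives it for all $E$.

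Finally, let $H_j=\chi_{[-j,j]}\wh y$. The pair $\{y-z_{H_j},f-z_{sH_j}\}$ belongs to $\cT_*$. In $\gH$ its components equal $V^*(\wh y-H_j)$ and $V^*(s\wh y-sH_j)$, and both tend to zero. By Lemma \ref{lem:apr}, $z_{H_j}(t)\to y(t)$ for every $t$, which is \eqref{exp}. The assertions on uniform convergence follow from \eqref{tail}, applied to the complementary sets, and dominated convergence.
\end{proof}

\section{Uniform convergence for differential equations}
\subsection{Equations of even order}
Consider the equation
\begin{equation}\label{ode}
l[y]=\sum_{j=0}^r(-1)^j\big(p_{r-j}y^{(j)}\big)^{(j)}=\l\D y
\end{equation}
with Hermitian matrix coefficients, where $p_0^{-1},p_1,\dots,p_r$ and $\D\ge0$ are locally integrable. The quasi-derivatives are $y^{[j]}=y^{(j)}$ for $j<r$, $y^{[r]}=p_0y^{(r)}$, and
\[
y^{[r+j]}=-(y^{[r+j-1]})'+p_jy^{(r-j)},\qquad1\le j\le r,
\]
so that $l[y]=y^{[2r]}$. In terms of the vector $(y,\dots,y^{[r-1]},y^{[2r-1]},\dots,y^{[r]})^\top$, these relations turn $l[y]=\D f$ into a system \eqref{inh} with the weight ${\rm diag}(\D,0,\dots,0)$; see \cite{KR}. We identify $y$ with this vector. Theorem \ref{th:main} then gives the expansions of $y,y^{[1]},\dots,y^{[2r-1]}$, which is \cite[Theorem 5.8]{Mog20}. For scalar equations the next proposition removes the restrictions on $\tau$ and $f$, which gives \cite[Theorem 5.14]{Mog20}.

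\begin{proposition}\label{pr:sc}
Let \eqref{ode} be scalar, with $\D>0$ on a set of positive measure. Then every nonzero solution of \eqref{ode} has nonzero $\D$-norm, {\rm(A1)} holds, and {\rm(A2)} holds for every $U$ of rank $r$ with $UJU^*=0$. Moreover, $\s_\tau$ is a spectral function for every $\tau\in\wt R(\bC^{d-r})$.
\end{proposition}
\begin{proof}
The derivative of an absolutely continuous function vanishes a.e. on the zero set of the function. Indeed, it vanishes at every non-isolated zero where it exists, and the isolated zeros are countable. Suppose that $l[z]=\D k$ and that $\D z=0$ a.e. on $[a,c]$. Applying this remark repeatedly, we find that $z,z^{[1]},\dots,z^{[2r]}$ all vanish a.e. on $[a,c]\cap\{\D>0\}$. Thus
\begin{equation}\label{nomul}
l[z]=\D k,\quad\D z=0\text{ a.e. on }[a,c]\quad\Longrightarrow\quad\D k=0\text{ a.e. on }[a,c].
\end{equation}
It also follows that a solution of \eqref{ode} of zero $\D$-norm has zero Cauchy data at some point, so it is zero. This gives (A2). Condition (A1) holds because the coefficients are real.

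Let $\mathcal M$ be the set of functions $y=w_f(\cdot,0)$ with $f$ finite and $\wh f(0)=0$. By \eqref{dq}, $Uy(a)=0$ for such $y$. For $g=f-\l y$ we have $w_g(\cdot,\l)=y$, so \eqref{dq} gives $\wh g(\l)=0$ and $\wh g/(s-\l)=\wh y$. Now \eqref{res} says that $y=V^*Vy$. It remains to show that $\mathcal M$ is dense in $\gH$.

Let $k\perp\mathcal M$ and $c\in\cI$. Take a solution of $l[z]=\D k$ with $Uz(a)=0$. After adding a suitable $\f(\cdot,0)\xi$ to $z$, the function $f=\chi_{[a,c]}z$ is orthogonal to the columns of $\f(\cdot,0)$, that is, $\wh f(0)=0$. For $y=w_f(\cdot,0)\in\mathcal M$, identity \eqref{Gc} gives $\|f\|_\D^2=(y,k)_\D=0$. By \eqref{nomul}, $\D k=0$ a.e. on $[a,c]$. Since $c$ is arbitrary, $k=0$ in $\gH$.
\end{proof}

\subsection{The Sturm--Liouville equation}
\begin{proof}[Proof of Theorem \ref{th:SL}]
Here $n=r=1$ and $d=2$. Take $U=(-\cos\a,-\sin\a)$, $\G_0y=y(b)$ and $\G_1y=y^{[1]}(b)$. The solutions $\f,\psi$ of Section 3 are then those of the theorem. The class $\wt R(\bC)$ is $R[\bC]\cup\{\infty\}$, where $\infty$ stands for the relation $\{0\}\oplus\bC$.

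Let $\l\in\bC_+$. By \eqref{En} with $u=\f$ and $g=0$, the denominator in \eqref{mSL} is not zero. Formula \eqref{mSL} says precisely that $v=\f m_\tau-\psi$ satisfies \eqref{Weyl}, and \eqref{Gc} gives
\[
\im m_\tau=\im\l\,\|v\|_\D^2+\im\big(v^{[1]}(b)\ov{v(b)}\big)\ge0 .
\]
So \eqref{mSL} is the $m$-function, and $\s_\tau$ is spectral by Proposition \ref{pr:sc}.

(ii) In the three cases $\eta_\tau$ equals $\{0\}\oplus\bC$, $\{\{h,-Dh\}:h\in\bC\}$ and $\{0\}$ respectively. So (ii) is Theorem \ref{th:main} with $c=b$.

(i) Let $\s$ be any spectral function, with isometry $V$. For nonreal $\l$ put
\[
R_\s(\l)g=V^*G,\qquad G=\wh g/(s-\l).
\]
Then $R_\s$ is holomorphic and $R_\s(\l)^*=R_\s(\ov\l)$. The restriction of $R_\s$ to $\bC_+$ determines $\s$. Indeed, it determines the measures $|\wh g|^2d\s$, and the continuous functions $\wh g$ have no common zero because $\wh g(\l)=(g,\f(\cdot,\ov\l))_\D$.

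If $\wh g(\l)=0$, then $R_\s(\l)g=w_g(\cdot,\l)$ by \eqref{dq}, whatever $\s$ is. Hence $R_\s(\l)-R_{\s_\infty}(\l)$ vanishes on $\f(\cdot,\ov\l)^\perp$, and its adjoint vanishes on $\f(\cdot,\l)^\perp$. So this difference is the operator $g\mapsto\theta(\l)\wh g(\l)\f(\cdot,\l)$ with a scalar $\theta(\l)$. The function $\theta$ is holomorphic, since locally it is a quotient of holomorphic functions with nonzero denominator. Proposition \ref{pr:res} for $\tau=\infty$ now gives, for $\l\in\bC_+$,
\begin{equation}\label{Rs}
R_\s(\l)g=w_g(\cdot,\l)+\wh g(\l)v(\cdot,\l),\qquad v=\f m-\psi,\quad m=m_\infty+\theta .
\end{equation}
Applying \eqref{En} to this function, we obtain
\begin{equation}\label{pos}
|\wh g(\l)|^2\,\im\big(v^{[1]}(b,\l)\ov{v(b,\l)}\big)=\im\l\,\big(\|G\|_\s^2-\|V^*G\|_\D^2\big)\ge0 .
\end{equation}
The holomorphic functions $v(b,\cdot)$ and $v^{[1]}(b,\cdot)$ have no common zero, since $Uv(a)=-1$. So $\tau=v^{[1]}(b,\cdot)/v(b,\cdot)$ is either identically $\infty$ or meromorphic with $\im\tau\ge0$. In the second case it can have no poles, so $\tau\in R[\bC]$. In both cases $m=m_\tau$. By Proposition \ref{pr:res}, $R_\s=R_{\s_\tau}$ on $\bC_+$, and therefore $\s=\s_\tau$. The parameter is unique, because $R_\s$ determines $m$ through \eqref{Rs}, and $m$ determines $\tau$.

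If $V$ is onto, the right side of \eqref{pos} vanishes, so $\tau$ is a real constant or $\infty$. Conversely, for such $\tau$ formula \eqref{pos} shows that $\wh g/(s-\l)\in\ran V$ for all $g$ and all $\l\in\bC_+$. By complex conjugation the same holds in the lower half-plane. Let $H\perp\ran V$. Then each finite measure $\wh g\,\ov H\,d\s$ has zero Stieltjes transform, so it is zero. As the functions $\wh g$ have no common zero, $H=0$ in $L^2(\s)$. Thus $V$ is onto.
\end{proof}

\end{document}
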